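\documentstyle[preprint,aps]{revtex}

\begin{document}

\draft

\title{Charge sensitivity of superconducting single-electron transistor
beyond the cotunneling limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
At the quasiparticle threshold and at the Josephson-quasiparticle
resonances, the minimum charge detectable by a dc-biased $SISIS$
transistor decreases with the junction resistance $R$ at best as
$(R_Q/R)^{1/2}$. We show that the same device has a parametrically
better shot-noise-limited sensitivity at the voltages $V=e/NC_\Sigma$,
$N=3,5,\dots$ For $N=3$ the law can be $(R_Q/R)^{3/2}$. For a generic
ratio of the gap to the charging energy between $4/3$ and $2$, the
exponent grows without bound with $N$. The reason is that the gap
forbids all low-order decays of a multiple Cooper-pair resonance, while
a second resonance closes the transport cycle. The result does not
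require a sharp gap edge. We also discuss its cost in bandwidth.
\end{abstract}

\narrowtext

\vspace{1ex}

The current $I$ through a single-electron transistor (SET) responds to a
small fraction of the electron charge induced on its island
\cite{Av-Likh}. Once the $1/f$ noise of impurities is removed, the
smallest detectable change of the induced charge $Q_0$ in a bandwidth
$\Delta f$ is
$\delta Q_0=(S_I\Delta f)^{1/2}/|\partial I/\partial Q_0|$, where $S_I$
is the low-frequency intrinsic noise of the current \cite{Kor94}.

Korotkov \cite{Kor96} showed that superconducting electrodes reduce
$\delta Q_0$, because the onset of quasiparticle tunneling stays sharp at
finite temperature. For an $SISIS$ transistor with total capacitance
$C_\Sigma$, gap $\Delta$ and gap spread $w_0$ he found
$\delta Q_0\simeq1.8\,C_\Sigma(R\,\Delta f\,w_0^2/\Delta)^{1/2}$. Even for
$w_0=0$ the onset is rounded by cotunneling (see also
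Ref.\ \cite{AKMP}), which leaves
\begin{equation}
\delta Q_0\sim\frac{C_\Sigma}{e}\,(\hbar\Delta\,\Delta f)^{1/2}\,g^{1/2},
\qquad g=\frac{R_Q}{R}\ll1,\quad R_Q=\frac{\pi\hbar}{2e^2}.
\label{old}
\end{equation}

Later work turned to the Josephson-quasiparticle (JQP) cycle
\cite{JQP,Choi} and the double JQP (DJQP) cycle \cite{Clerk}. The latter
is a nearly quantum-limited detector \cite{Clerk,Xue}. However, these
resonances are broadened by first-order quasiparticle tunneling, so they
again give Eq.\ (\ref{old}). We know of no better scaling for the bare
dc-biased $SISIS$ transistor. (Electrometers that use an external shunt
or resonator \cite{Zorin,Brock} are limited by the properties of that
circuit.)

Higher-order transport processes are also known. Resonant tunneling of
several Cooper pairs and quasiparticle tunneling assisted by Cooper pairs
were described in Refs.\ \cite{Brink,Siewert} and observed in
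Refs.\ \cite{Haviland,Hadley}. The closest to our mechanism is the cycle
of Siewert and Sch\"on \cite{Siewert}, which contains a three-pair
resonance but is limited by a slow nonresonant return step. Multiple-pair
resonances damped by the external circuit were studied in
Refs.\ \cite{Lepp,Kirton}. To our knowledge, the shot-noise-limited
sensitivity of such high-order cycles has not been calculated.

In the present paper we show that Eq.\ (\ref{old}) is not the limit of the
device. Let $E_C=e^2/2C_\Sigma$ and $x=\Delta/E_C$, with $1<x<2$. Take an
odd integer $N>1/(4-2x)$, and let $M$ be the smallest odd integer
exceeding $(2x-2)N$, so that $M\le2N-1$. Then near $eV=2E_C/N$, to leading
order in $g$,
\begin{equation}
\min\delta Q_0=B_N\,\frac{C_\Sigma}{e}\,(\hbar\Delta\,\Delta f)^{1/2}g^{\nu},
\qquad
\nu=\min\left\{\frac{3M}{2}-N,\;N-\frac{M}{2}\right\}.
\label{main}
\end{equation}
The factor $B_N$ depends only on $N$ and $x$. It is finite and nonzero
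except for a countable set of $x$.

The case $N=M=1$ is the DJQP cycle, with $\nu=1/2$. For
$3/2-1/N<x<3/2$ we have $M=N$ and $\nu=N/2$. Thus $\nu=3/2$ is reached
for $7/6<x<3/2$, and $\nu=5/2$ for $13/10<x<3/2$. In general,
\begin{equation}
\nu\ge\min\{(3x-4)N,\;(2-x)N-1\}.
\label{nu}
\end{equation}
Hence, for generic $x$ between $4/3$ and $2$, the sensitivity optimized
over the dc operating point improves faster than any power of $R_Q/R$.

We assume an ideal voltage source, equal gaps, and $R_1=R_2=R$. The
junctions have many weakly transparent channels, and the quasiparticles
created by the current are lost in macroscopic electrodes. We first take
$T=0$ and $w_0=0$; these restrictions and the island size are discussed
at the end. The limit $g\to0$ is taken at fixed $N$ and $x$, with
$(2x-2)N$ not an odd integer. The Josephson coupling is not assumed to be
instantaneous, since $E_C\sim\Delta$.

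If $k_i$ electrons have passed forward through junction $i$, the
electrostatic energy is
\begin{equation}
U=E_C(n-q)^2-keV/2,\qquad n=k_1-k_2,\quad k=k_1+k_2 .
\label{U}
\end{equation}
Here $q$ is $Q_0/e$ plus a term linear in $V$ that accounts for unequal
capacitances. Each tunneling vertex transfers one electron and is of
order $g^{1/2}$. It creates or destroys an ``excitation'', by which we
mean two quasiparticles, one on each side of the barrier, with total
energy $E\ge2\Delta$. In the many-channel limit the vertices of each
junction are contracted in pairs \cite{Werthamer,AES}. The golden-rule
rate of creating an excitation is $\Gamma(E)=I_0(E/e)/e\propto g$, where
$I_0$ is the quasiparticle $I-V$ curve of one junction and
$\hbar\Gamma(2\Delta+0)=g\Delta$. Two forward vertices are contracted,
up to a constant phase, with the spectral density
\begin{equation}
\rho(E)=\frac{2g\Delta}{\pi^2}\int_0^{\pi/2}
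\frac{d\theta}{[(2+y\sin^2\theta)(2+y\cos^2\theta)]^{1/2}},
\qquad y=\frac{E}{\Delta}-2\ge0 .
\label{rho}
\end{equation}
This function is positive, continues analytically through $E=2\Delta$, and
falls off as $E^{-1}\ln E$. It gives the usual Josephson energy,
$E_J=2\int\rho\,dE/E=g\Delta/2$.

Consider the point $q=1/2$, $eV=2E_C/N$. In units of $E_C$ and up to a
constant, $U=u_n-k/N$ with $u_n=n(n-1)$. The states $n=0,1$ have $u_n=0$,
the states $n=2,-1$ have $u_n=2$, and all others have $u_n\ge6$. The
transition $0\to2$ is resonant for $k=2N$, when $(N+1)/2$ Cooper pairs
cross the first junction and $(N-1)/2$ cross the second. We denote its
amplitude by $t\propto g^N$ and put $\hbar\Omega=2|t|$.

Any irreversible transition $n\to n'$ must create an excitation, so it
requires
\begin{equation}
u_n-u_{n'}+k/N>2x .
\label{cond}
\end{equation}
It contains at least $k$ vertices, so its rate is $O(g^k)$. A transition
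with one excitation has odd $k$. Therefore the fastest decay of the state
$2$ is $2\to1$ with $k=M$. It releases the energy $W_M=(2+M/N)E_C$ and
has the rate
\begin{equation}
\gamma=|a|^2\,\Gamma(W_M)\propto g^M ,
\label{gamma}
\end{equation}
where $a\propto g^{(M-1)/2}$ is a dimensionless amplitude defined below.
The problem is symmetric under $n\to1-n$, $q\to1-q$ and interchange of
the junctions. So the state $1$ is resonant with $-1$, which decays to
$0$, with the same $\Omega$ and $\gamma$. The resulting cycle
\begin{equation}
0\Leftrightarrow2\to1\Leftrightarrow-1\to0
\label{cycle}
\end{equation}
has two equivalent stages, each carrying the charge $e^*=(N+M/2)e$. We
will see that near the resonance a stage lasts for a time
$\tau\propto g^{-r}$, where $r=\max\{M,2N-M\}\le2N-1$.

All competing processes are negligible. Other one-excitation decays of
the states $2$ and $-1$ need $k\ge M+2$, so they are slower than $\gamma$
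by $g^2$. By Eq.\ (\ref{cond}), a direct decay of $0$ or $1$ needs
$k>2xN>2N$. Creating two excitations from $2$ or $-1$ needs
$k>(4x-2)N>2N$. Both rates are much smaller than $1/\tau$. Finally,
states with $u_n\ge6$ can be degenerate with the resonant doublet, but
reaching them takes at least $4N$ more transfers. They decay in first
order and have widths $\propto g$. The leakage through them is thus
$O(g^{4N-1})$, again much smaller than $1/\tau$.

Virtual tunneling also shifts the levels by $O(g)$. This can exceed the
width of the resonance, but it only moves the operating point. We adjust
$V$ by a relative amount $O(g)$ so that the first stage is exactly
resonant at $q=1/2$. By symmetry, so is the second. A small change of
$Q_0$ then detunes the two stages by the frequencies $\pm\delta$, where
\begin{equation}
\hbar\delta=4E_C(q-1/2),\qquad
\partial\delta/\partial Q_0=2e/\hbar C_\Sigma ,
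\label{delta}
\end{equation}
with relative corrections $O(g)$.

Now let us calculate the noise. The decay is Markovian, because
$W_M-2\Delta$ stays finite as $g\to0$. During one stage the amplitudes of
the two resonant states obey
\begin{equation}
\dot c_0=-\frac{i\Omega}{2}c_2,\qquad
\dot c_2=-\frac{i\Omega}{2}c_0+\left(i\delta-\frac{\gamma}{2}\right)c_2 ,
\end{equation}
with $c_0=1$ and $c_2=0$ initially. The duration of the stage has the
probability density $p=\gamma|c_2|^2$. Solving the linear equations for
$|c_0|^2$, $|c_2|^2$ and $c_0^*c_2$ gives its Laplace transform,
\begin{equation}
\frac{1}{\tilde p(s)}=1+\frac{2s}{\gamma}
+\frac{2s(s+\gamma)}{\gamma\Omega^2}
\left(s+\frac{\gamma}{2}+\frac{\delta^2}{s+\gamma/2}\right).
\end{equation}
Expansion to second order in $s$ gives the mean duration $\tau$ and its
variance $F\tau^2$:
\begin{equation}
\tau=\frac{A+4\delta^2}{\gamma\Omega^2},\qquad
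F=1+\frac{2\Omega^2(4\delta^2-3\gamma^2)}{(A+4\delta^2)^2},\qquad
A=\gamma^2+2\Omega^2 .
\label{tauF}
\end{equation}
These expressions are even in $\delta$, so the durations of successive
stages are independent and identically distributed. Hence $I=e^*/\tau$
and $S_I=2e^*IF$. For $N=M=1$ this reproduces the DJQP noise of Clerk
{\it et al.} \cite{Clerk}. Using Eq.\ (\ref{delta}) we obtain
\begin{equation}
\delta Q_0^2=\left(\frac{\hbar C_\Sigma}{e}\right)^2\Delta f\,
\frac{F\,(A+4\delta^2)^3}{128\,\delta^2\gamma\Omega^2}.
\label{dQ}
\end{equation}

The ratio $(A+4\delta^2)^3/\delta^2$ has its minimum $27A^2$ at
$8\delta^2=A$. At this detuning $F\le11/9$, while at any detuning
$F\ge1-6\Omega^2\gamma^2/A^2\ge1/4$. Therefore
\begin{equation}
\min\delta Q_0=\kappa\,\frac{\hbar C_\Sigma}{e}\,(\Delta f)^{1/2}\,
\frac{\gamma^2+2\Omega^2}{\Omega\,\gamma^{1/2}},\qquad
\frac{27}{512}\le\kappa^2\le\frac{33}{128}.
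\label{min}
\end{equation}
Substituting $\Omega\propto g^N$ and $\gamma\propto g^M$ gives
Eq.\ (\ref{main}), provided that $t\ne0$ and $a\ne0$.

This condition needs a proof, because the diagrams for $t$ and $a$ have
both signs and could cancel. Put $E_C=1$, so that $\Delta=x$. At leading
order all transfers are forward. A diagram is a time-ordered sequence of
vertices, paired within each junction. Each pairing is a virtual
excitation and carries $\int dE\,\rho(E)$. Suppose that the system starts
from the charge $n_0$, and that after $h$ vertices it has the charge $n$
and excitations with energies $E_j$. This intermediate state contributes
the inverse of
\begin{equation}
D=u_{n_0}-u_n+h/N-\sum_jE_j .
\label{D}
\end{equation}

The amplitude $t$ is the sum of the fully paired diagrams with $2N$
vertices leading from $0$ to $2$. For $n_0=0$ or $2$ and odd $k\le2N-1$,
let $a_k^{(n_0)}$ be the sum of the diagrams with $k$ vertices leading from
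$n_0$ to $1$. In these diagrams one vertex is unpaired. It creates a real
excitation with the energy $W_k=u_{n_0}+k/N$, and its matrix element is
factored out. Thus $a_1^{(n_0)}=1$ and $a=a_M^{(2)}$. We regard these sums
as functions of $\Delta$ at fixed $N$ and $k$, whether or not
$W_k>2\Delta$, and omit the superscript where it is not needed.

First, $a_k$ is analytic for ${\rm Re}\,2\Delta>W_{k-2}$. There are three
kinds of intermediate states:
(i) If no excitation is present, then $D\ne0$, because $u_{n_0}-u_n$ is an
even integer and $0<h/N<2$.
(ii) If the real excitation is present, then $D\le-(k-h)/N<0$.
(iii) If only virtual excitations are present, at least two vertices
remain. Then $h\le k-2$ and $D\le W_{k-2}-\sum_jE_j$.
For complex $\Delta$ these inequalities hold for the real parts after the
energies $E_j$ are rescaled by $\Delta$. Each virtual excitation enters
the denominator that follows its creation, and $\int\rho\,dE/E$ is finite.
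So the integrals converge locally uniformly, which gives analyticity. In
the same way $t$ is analytic for ${\rm Re}\,2\Delta>2-1/N$. Both domains
contain the values of $\Delta$ for which we use $t$ and $a$.

Second, we show by induction that $a_k$ is not identically zero. The idea
is to follow the logarithmic (Riedel) singularity \cite{Werthamer} at the
edge of its domain. Let $k\ge3$ and $2\Delta\to W\equiv W_{k-2}$. By
(i)--(iii), the only denominator that can vanish belongs to the state with
$h=k-2$, $n=1$ and a single virtual excitation. Therefore
\begin{equation}
a_k=\int_{2\Delta}^\infty dE\,
\frac{\rho(E)\,b(E,\Delta)\,c(E)}{W-E}+\mbox{analytic terms}.
\label{sing}
\end{equation}
Here $b$ is the sum over the first $k-2$ vertices. It is analytic near
$E=2\Delta=W$, and by definition $b(W,\Delta)=a_{k-2}(\Delta)$.

The factor $c$ comes from the last two vertices. One of them absorbs the
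virtual excitation. Since the final charge is $1$, the other creates the
real excitation in the opposite junction. The two possible orders pass
through the charges $n$ and $2-n$, where $n=0$ or $2$. With
$X=u_{n_0}+(k-1)/N$ we have $W+W_k=2X$. At $E=W$ the two denominators are
thus $D_1=X-u_n$ and $D_2=-X-u_{2-n}$. Their sum is $-2$, so
\begin{equation}
c(W)=\frac{1}{D_1}+\frac{1}{D_2}=-\frac{2}{D_1D_2}\ne0 .
\label{c}
\end{equation}

Equation (\ref{sing}) now gives
\begin{equation}
a_k(\Delta)=\rho(W)\,c(W)\,a_{k-2}(\Delta)\,\ln(2\Delta-W)
+\mbox{analytic terms},
\label{log}
\end{equation}
where $\rho(W)$ is the analytic continuation of Eq.\ (\ref{rho}) and is
nonzero near $2\Delta=W$. If $a_{k-2}$ is not identically zero, then $a_k$
has a branch point and is not identically zero either. The induction
starts from $a_1=1$.

The same argument applies to $t$ at $2\Delta\to2-1/N$. The singular state
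has $h=2N-1$ and $n=1$, and the last vertex simply absorbs its excitation.
So Eq.\ (\ref{log}) holds for $t$ with $c=1$ and with $a_{k-2}$ replaced
by $a_{2N-1}^{(0)}$. Thus $t$ and $a$ are analytic and not identically
zero, and their zeros in $\Delta$ are isolated. Taken over all $N$ and
$M$, these zeros and the thresholds $2\Delta=W_M$ form a countable set.
This completes the derivation of Eq.\ (\ref{main}).

As an example, take $N=M=3$, which corresponds to $V=e/3C_\Sigma$. The
amplitude $a$ has three diagrams. The real excitation is created last,
second or first, and the pairs of denominators are $(7/3-E,\,8/3)$,
$(7/3-E,\,-7/3-E)$ and $(-20/3,\,-7/3-E)$, respectively. Their sum is
\begin{equation}
a=-\int_{2\Delta}^\infty dE\,\rho(E)
\left[\frac{9/56}{E-7/3}+\frac{9/140}{E+7/3}\right],
\end{equation}
which has no zeros for $7/6<x<3/2$.

For a rough numerical estimate only, we neglect retardation, as was done
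in Refs.\ \cite{Siewert,Clerk}. Then $|a|\approx(9/80)E_J/E_C$. The three
orders of the Cooper-pair transfers contribute $9/128-9/16-9/64=-81/128$
to $t$, in units of $(-E_J/2)^3/E_C^2$. With $\hbar\Gamma\approx2E_J$ this
gives $\hbar\Omega\approx0.16E_J^3/E_C^2$ and
$\hbar\gamma\approx0.025E_J^3/E_C^2$. At $8\delta^2=A$, Eq.\ (\ref{dQ})
becomes
\begin{equation}
\delta Q_0\approx\frac{E_J}{E_C}\,\frac{C_\Sigma}{e}\,
(\hbar E_J\,\Delta f)^{1/2}.
\label{N3}
\end{equation}
For the DJQP cycle the same estimate has $1.7$ in place of $E_J/E_C$. Take
an aluminum SET with $\Delta=200\,\mu$eV, $E_C=140\,\mu$eV and
$R=50$ k$\Omega$. Equation (\ref{N3}) gives about
$3\times10^{-8}\,e/\sqrt{\rm Hz}$, with $\gamma\approx4\times10^6$
s$^{-1}$ and $I\approx1$ pA. The DJQP cycle and the threshold limit of
Ref.\ \cite{Kor96} both give about $6\times10^{-7}\,e/\sqrt{\rm Hz}$.

Let us now return to the assumptions. A static spread of the gap does not
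broaden the resonance directly, because the resonance connects two states
without quasiparticles. It matters only if it opens a forbidden decay. The
nearest one is closed by the margin $\mu=2\Delta-W_{M-2}$. For the
Gaussian distribution of Ref.\ \cite{Kor96}, it opens in a fraction of the
channels smaller than $\exp(-\mu^2/8w_0^2)$. Thermal quasiparticles add
rates proportional to $\exp(-\Delta/T)$. So Eq.\ (\ref{main}) survives if
both exponentials are much smaller than $g^{2N}$. These conditions on
$w_0$ and $T$ are only logarithmic in $g$. In contrast, reaching even
Eq.\ (\ref{old}) at the quasiparticle threshold requires
$w_0\alt g\Delta$.

In a small island, the unpaired quasiparticle left by the decay $2\to1$
can escape at a rate $\Gamma_e$, which is of first order in $g$ and
inversely proportional to the volume \cite{Siewert}. So far we have
assumed $\Gamma_e\tau\ll1$. In the opposite limit
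$\Gamma_e\gg\gamma,\Omega$, a quasiparticle at the gap edge promptly leaves
through the second junction, gaining $eV/2$. The cycle becomes
$0\Leftrightarrow2\to1\to0$. Its duration is still described by
Eq.\ (\ref{tauF}), and only $e^*$ changes. Since $e^*$ drops out of
Eq.\ (\ref{dQ}), the sensitivity is the same in both limits. We have not
analyzed the crossover between them.

The improvement has a price. Equation (\ref{main}) holds for
$\Delta f\ll1/\tau$, and for $M=N$ it reads
$\delta Q_0\sim(\hbar C_\Sigma/e)(\gamma\,\Delta f)^{1/2}$ with
$\gamma\sim1/\tau$. This loss of bandwidth cannot be avoided. If the
island is confined to four adjacent charge states, the quantum
Cram\'er-Rao bound \cite{Boixo} gives
$\delta Q_0\ge\hbar C_\Sigma/3et_m$ for any measurement of duration $t_m$.
Any such electrometer with the same $\delta Q_0/(\Delta f)^{1/2}$
therefore has a bandwidth at most of order $\gamma$. The cycles with $M=N$
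reach this bound in order of magnitude.

Finally, Eq.\ (\ref{main}) is an intrinsic limit in the same sense as
Eq.\ (\ref{old}). In the example above the resonance is only about
$2\times10^{-5}e$ wide in $Q_0$ and a few nanovolts wide in $V$.
Fluctuations of the background charge and of the bias must be smaller than
this, and relaxation through the external circuit \cite{Lepp,Kirton} must
be slower than $1/\tau$. The background charge noise of typical
present-day samples does not meet this requirement. In practice these
extrinsic effects, rather than cotunneling or the width of the gap edge,
will set the largest useful $N$.

\end{document}
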